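\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof:} }

\title{Books versus cliques above the extremal density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clique density theorem of Razborov, Nikiforov and Reiher gives the least number of copies of $K_s$ in a graph of given edge density. The graphs attaining it contain large books, and forbidding these forces more cliques. Conlon, Fox and Sudakov studied this tradeoff for triangles in graphs with $n^2/4$ edges and asked what happens at higher densities and for larger cliques. We propose an exact formula and prove it, with a description of all extremal graphs, in two ranges. The first contains every edge density lying strictly between two Tur\'an densities, with an interval of book sizes below the point where the restriction starts to matter. The second lies just above each Tur\'an density and contains an explicit interval of book sizes. For example, if $1/3<\beta<1/2$ and $\alpha>1/4$ is close enough to $1/4$, then a graph with $\alpha n^2$ edges and book number at most $\beta n$ has at least $\beta^2\big(\sqrt{(4\beta-1)^2+4\alpha-1}-(4\beta-1)\big)n^3$ triangles, and this is sharp.
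\end{abstract}

\section{Introduction}

By Tur\'an's theorem, a graph on $n$ vertices with more than $\frac{r-1}{2r}n^2$ edges contains $K_{r+1}$. One can strengthen this conclusion globally, by counting cliques, or locally, by looking for many cliques that overlap.

The global problem goes back to Rademacher and Erd\H os~\cite{Er}. For graphs with between $\frac{r-1}{2r}n^2$ and $\frac{r}{2(r+1)}n^2$ edges, Lov\'asz and Simonovits~\cite{LS} conjectured that the number of copies of $K_s$ is asymptotically minimized by a complete multipartite graph with $r$ equal parts and one smaller part. They proved this just above each Tur\'an density. After work of Fisher~\cite{Fi}, the conjecture was proved by Razborov~\cite{Ra} for $s=3$, by Nikiforov~\cite{Ni} for $s=4$ and by Reiher~\cite{Re} in general.

For the local problem, write $b_q(G)$ for the largest number of common neighbors of a $q$-clique in $G$. Thus $b_2(G)$ is the \emph{book number}, the largest number of triangles on one edge. Answering a question of Erd\H os~\cite{Er}, Edwards and, independently, Khad\v ziivanov and Nikiforov~\cite{KN} showed that $b_2(G)\ge n/6$ whenever $G$ has more than $n^2/4$ edges. Bollob\'as and Nikiforov~\cite{BN} found the least possible book number at a sequence of higher densities.

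Mubayi~\cite{Mu} began the study of the tradeoff between the two problems. For graphs with $\lfloor n^2/4\rfloor+1$ edges, he showed that the least number of triangles jumps from quadratic to cubic as the permitted book number $b$ drops below $n/4$. Conlon, Fox and Sudakov~\cite{CFS} conjectured the lower bound $b^2(n-4b)$ for $n/6\le b<n/4$. They proved it for $b=n/6$ and for $b\ge0.2495n$, and Chen, Ma and Wang~\cite{CMW} proved it for $b$ close to $n/6$. At the end of their paper, Conlon, Fox and Sudakov asked for the tradeoff in graphs with $\alpha n^2$ edges, where $1/4<\alpha<1/2$, and for its analogue for larger cliques. These two questions are our subject.

Let $\cS_r(a,p,c)$ be the family of graphs obtained from the complete $r$-partite graph with parts of size $a$ by adding an independent set of $c$ vertices, each with exactly $p$ neighbors in every part. The neighborhoods are otherwise arbitrary. When $p=a$, this is the graph of Lov\'asz and Simonovits. A $q$-clique containing an added vertex has $(r-q+1)p$ common neighbors. Any other $q$-clique has at most $(r-q)a+c$, which is no larger if $(r+1)p\ge ra+c$. We believe that these graphs are optimal throughout this range.

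\begin{conj}\label{conj}
Let $2\le q\le r$ and $3\le s\le r+1$. Let $a$ and $p$ be real numbers with $\frac n{r+1}\le p<a<\frac nr$ and put $c=n-ra$. Then every graph $G$ on $n$ vertices with
\[
e(G)\ge\binom r2a^2+rcp\qquad\text{and}\qquad b_q(G)\le(r-q+1)p
\]
contains at least
\[
\binom rsa^s+\binom r{s-1}cp^{s-1}
\]
copies of $K_s$, with equality if and only if $G\in\cS_r(a,p,c)$.
\end{conj}

The pairs $(a,p)$ in the conjecture form a triangle. On the side $p=a$ the bound is the clique density theorem, and on the side $c=0$ the edge density is a Tur\'an density. Our main result proves the conjecture along both sides, apart from their endpoints with $p=n/(r+1)$.

\begin{thm}\label{main}
For every $r\ge2$ and $\gamma>0$ there is $\epsilon>0$ such that Conjecture~\ref{conj} holds, for all $n$, $q$ and $s$, whenever $p\ge\big(\frac1{r+1}+\gamma\big)n$ and $\min\{a-p,c\}\le\epsilon n$.
\end{thm}

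To see what this says about the questions above, fix any $\alpha\in(1/4,1/2)$ that is not of the form $\frac{r-1}{2r}$. Let $\beta_0n$ be the book number of the Lov\'asz--Simonovits graph with $\alpha n^2$ edges. For $\beta\ge\beta_0$, the restriction $b_2(G)\le\beta n$ does not change the asymptotic minimum number of cliques. Theorem~\ref{main} determines this minimum, for every clique size, for all $\beta$ in an interval $(\beta_0-\epsilon',\beta_0)$.

When $r=2$, we have $\beta_0=(1+\sqrt{1-3\alpha})/3$, and the bound on the number of triangles is
\begin{equation}\label{formula}
\beta^2\Big(\sqrt{(4\beta-1)^2+4\alpha-1}-(4\beta-1)\Big)n^3.
\end{equation}
The theorem gives this for every $\alpha\in(1/4,1/3)$ when $\beta$ is slightly below $\beta_0$, and for every $\beta\in[1/3+\gamma,\beta_0)$ when $\alpha$ is close to $1/4$. We have not proved the conjecture in the rest of its range, except under a further assumption.

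\begin{thm}\label{tri}
For tripartite graphs, the bound \eqref{formula} holds whenever $1/4<\alpha<1/3$ and $1/3\le\beta<\beta_0$.
\end{thm}

In Section~\ref{conc} we show that the bound $\beta\ge1/3$ cannot be lowered.

\medskip\noindent{\bf Notation.} We write $k_i(G)$ for the number of $i$-cliques in $G$ and $P_G=\sum_{i\ge0}k_i(G)x^i$ for its clique polynomial. The neighborhood of $v$ is $N(v)$ and the number of edges inside a set $A$ is $e(A)$. We write $\sigma_k$ for the $k$th elementary symmetric polynomial and $\one$ for the all-ones vector. Throughout, $B=\binom{r-2}{s-3}>0$ and $B'=\binom{r-2}{s-4}$. Implied constants may depend on $r$.

\section{Proof of Theorem~\ref{main}}

We use the stability version of the clique density theorem, proved by Pikhurko and Razborov~\cite{PR} for $s=3$ and by Kim, Liu, Pikhurko and Sharifzadeh~\cite{KLPS} in general. When $c=0$, the statement below also incorporates the Erd\H os--Simonovits stability theorem~\cite{Si}.

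\begin{thm}\label{stab}
Let $3\le s\le r+1$, $\frac1{r+1}<a\le\frac1r$ and $c=1-ra$. Suppose that $n\to\infty$ and that $G$ has $n$ vertices, $\big(\binom r2a^2+rac+o(1)\big)n^2$ edges and at most $\big(\binom rsa^s+\binom r{s-1}a^{s-1}c+o(1)\big)n^s$ copies of $K_s$. Then $G$ differs in $o(n^2)$ pairs from the join of $r-1$ independent sets of size $(a+o(1))n$ and a triangle-free graph with $(a+c+o(1))n$ vertices and $(ac+o(1))n^2$ edges.
\end{thm}

For fixed $n$ and $p$, the conjectured number of cliques is a concave function of the number of edges. It is therefore enough to show that each graph lies above \emph{some} tangent to this curve. We start by describing the tangents.

Let $y$ belong to $I=\big[\frac n{r+1},\frac{rp}{r-1}\big)$, an interval containing $a$. Put $\delta=\max\{y-p,0\}$ and $w=1+yx$, and note that $y>r\delta$. Let $L$ be the unique linear functional on polynomials of the form
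\[
L\Big(\sum_i\pi_ix^i\Big)=\pi_s-\lambda\pi_2+\kappa\pi_1-\kappa'\pi_0
\]
that vanishes on $w^r$, $xw^{r-1}$ and $x(w-\delta x)^r$. The last two conditions give
\[
\lambda=\lambda(y)=\frac{\binom r{s-1}(y-\delta)^{s-1}-\binom{r-1}{s-1}y^{s-1}}{y-r\delta}.
\]
For any graph $H$, let $\Phi(H)=\Phi_y(H)=L(P_H)$. We also define
\[
\theta=-L(x^2w^{r-1})=\lambda-\binom{r-1}{s-2}y^{s-2},\qquad
g(\mu)=\sum_{k=2}^{s-1}(-1)^k\binom{r-k}{s-k-1}y^{s-k-1}\sigma_k(\mu)
\]
for $\mu\in\mathbb R^r$. Expanding the product gives $L\big(x\prod_j(w-\mu_jx)\big)=g(\mu)-\theta(y-\sigma_1(\mu))$. This vanishes at $\mu=\delta\one$, so
\begin{equation}\label{cost}
\theta=\frac{g(\delta\one)}{y-r\delta}\qquad\text{and}\qquad
L\Big(x\prod_{j=1}^r(w-\mu_jx)\Big)=g(\mu)-g(\delta\one)+\theta\big(\sigma_1(\mu)-r\delta\big).
\end{equation}

Say that $\mu\in\mathbb R^r$ \emph{dominates} a number $d$ if any $r-1$ of its coordinates have mean at least $d$. In this case, put $\ell_j=\sum_{l\ne j}\mu_l-(r-1)d\ge0$ and $\Delta=\sigma_1(\mu)-rd$. Then
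\begin{equation}\label{dom}
\sum_j\ell_j=(r-1)\Delta\qquad\text{and}\qquad\mu_j-d=\Delta-\ell_j.
\end{equation}
In particular, $\Delta\ge0$ and $|\mu_j-d|\le(r-1)\Delta$.

\begin{lem}\label{glem}
We have $g\ge0$ on $[0,y]^r$ and $g(d\one)>0$ for $0<d\le y$. If $\mu\in[0,y]^r$ dominates $d\ge0$, then $g(\mu)\ge g(d\one)$.
\end{lem}

\begin{proof}
By homogeneity, take $y=1$. Let $J\subseteq[r]$ contain each $j$ independently with probability $\mu_j$. Since $g$ is multilinear, $g(\mu)=\mathbb E\,\varphi(|J|)$, where
\[
\varphi(k)=\binom{r-k}{s-1}-\binom r{s-1}+k\binom{r-1}{s-2}.
\]
The differences $\psi(k)=\varphi(k+1)-\varphi(k)=\binom{r-1}{s-2}-\binom{r-1-k}{s-2}$, for $0\le k\le r-1$, are nondecreasing and concave. Moreover, $\varphi(0)=\psi(0)=0$ and $\psi(1)=B$. This gives the first two assertions.

We have $\partial_jg=\mathbb E\,\psi(|J\setminus\{j\}|)$. If $|J|=k$ with $0<k<r$, concavity gives
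\[
\sum_l\psi(|J\setminus\{l\}|)=k\psi(k-1)+(r-k)\psi(k)\ge(r-1)\psi(k)\ge(r-1)\psi(|J\setminus\{j\}|).
\]
The inequality between the outer terms is trivial for $k=0,r$. Thus $\sum_l\partial_lg\ge(r-1)\partial_jg$ on the cube. By \eqref{dom}, the derivative of $g$ along the segment from $d\one$ to $\mu$ is $\sum_j\ell_j\big(\frac1{r-1}\sum_l\partial_lg-\partial_jg\big)\ge0$.
\end{proof}

It follows that $\theta\ge0$, with equality only if $\delta=0$. Let $m(y)$ and $k(y)$ be the coefficients of $x^2$ and $x^s$ in $R_y=w^r+(n-ry)x(w-\delta x)^r$. Then $m(a)$ and $k(a)$ are the numbers of edges and cliques in Conjecture~\ref{conj}.

\begin{lem}\label{tangent}
Let $G$ have $n$ vertices, $e(G)\ge m(a)$ and $k_s(G)\le k(a)$. Then $\Phi_y(G)\le0$ for every $y\in I$. Equality implies that $y=a$, $e(G)=m(a)$ and $k_s(G)=k(a)$.
\end{lem}

\begin{proof}
Since $L(R_y)=0$, we have $\Phi_y(G)=k_s(G)-k(y)-\lambda(y)(e(G)-m(y))$. For $y\neq p$, the functional $L$ also vanishes on $\partial R_y/\partial y$, so $k'=\lambda m'$. Here $m'(y)$ is $r(n-(r+1)y)$ for $y<p$ and $-r(y-r\delta)$ for $y>p$, so $m$ is strictly decreasing.

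The function $\lambda$ is continuous, positive and strictly increasing. Indeed, it equals $\binom{r-1}{s-2}y^{s-2}$ for $y\le p$, and for $y>p$ its derivative is $(r-1)(\theta+By^{s-2})/(y-r\delta)$. Therefore $u\mapsto k(u)-\lambda(y)m(u)$, whose derivative is $(\lambda(u)-\lambda(y))m'(u)$, has its unique maximum on $I$ at $u=y$. Comparing with $u=a$ proves the lemma.
\end{proof}

The next two lemmas deal with parts of unequal size. Let $\zeta\in\mathbb R^r$ satisfy $\zeta_1+\dots+\zeta_{r-1}=0$ and $\zeta_r=\min_j\zeta_j$. For $\mu\in[0,1]^r$, define the nonnegative quantities
\[
\xi_j=\zeta_j-\zeta_r=-\sum_{l\ne j}\zeta_l,\qquad Q=\sum_{j<r}\zeta_j^2,\qquad E=\sigma_2(\mu)+\sum_j\mu_j\xi_j.
\]
As a polynomial in $\tau$,
\begin{equation}\label{quad}
\sigma_2(\zeta+\tau\mu)=-\frac Q2-\tau\sum_j\mu_j\xi_j+\tau^2\sigma_2(\mu).
\end{equation}

\begin{lem}\label{higher}
Suppose that all the $|\zeta_j|$ and all but one of the $\mu_j$ are at most $\eta\le1$. For $k\ge3$, every coefficient of $\sigma_k(\zeta+\tau\mu)$ is $O\big(\eta E+(\eta+\sigma_1(\mu))Q\big)$.
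\end{lem}

\begin{proof}
A monomial with at least two factors from $\mu$ is $O(\eta\sigma_2(\mu))$. One with no such factor is $O(\eta Q)$. One with a single factor $\mu_j$ and at least two factors among $\zeta_1,\dots,\zeta_{r-1}$ is $O(\mu_jQ)$. Other monomials occur only when $k=3$, and their sum is $-\sum_{j<r}\mu_j\zeta_j\zeta_r=\sum_{j<r}\mu_j(\zeta_j\xi_j-\zeta_j^2)$.
\end{proof}

\begin{lem}\label{key}
Suppose in addition that $\eta$ is small in terms of $r$, that $|y-1|\le\eta$, and that $\mu-\zeta$ dominates some $d\in[0,\eta]$. Then
\[
g(\mu-\zeta)\ge g(d\one)-\Big(\frac B2+O(\eta+\sigma_1(\mu))\Big)Q.
\]
\end{lem}

\begin{proof}
We first show that $E':=E-\binom r2d^2$ is nonnegative. Put $M=\sigma_1(\mu)-(r-1)d$. Domination says that $\xi_j\ge\mu_j-M$ for all $j$, so
\[
2E=\sum_j\mu_j(\sigma_1(\mu)-\mu_j+\xi_j)+\sum_j\mu_j\xi_j\ge(r-1)d\big((r-1)d+M\big)+\sum_j\mu_j\xi_j.
\]
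This suffices if $M\ge d$. Otherwise, note that $\sum_{j<r}\mu_j\ge(r-1)d$ because $\xi_r=0$. By Cauchy--Schwarz,
\[
\sum_j\mu_j\xi_j\ge\sum_{j<r}\mu_j(\mu_j-M)\ge(r-1)d(d-M),
\]
and again $E'\ge0$.

Put $\nu=\mu-\zeta$, so that $\sigma_2(\nu)=E-Q/2$, and define $\ell_j$ and $\Delta$ for $\nu$ as in \eqref{dom}. If $Q\le d^2/4$, then every $\nu_j\ge-d/2$, so
\begin{equation}\label{linear}
\sigma_2(\nu)=\frac12\sum_j\nu_j\big((r-1)d+\ell_j\big)\ge\binom r2d^2+\frac{d\Delta}4.
\end{equation}
If also $\Delta\le d$, the terms of degree at least three in $g$ change by $O(d^2\Delta)$ between $d\one$ and $\nu$. Then $g(\nu)\ge g(d\one)$ by \eqref{linear}.

In all other cases $d^2\le4(E'+Q)$, either trivially or by \eqref{linear}. Hence $E=O(E'+Q)$, and Lemma~\ref{higher} gives
\[
g(\nu)-g(d\one)\ge By^{s-3}(E'-Q/2)-O(\eta)E'-O(\eta+\sigma_1(\mu))Q,
\]
which implies the result.
\end{proof}

We now outline the proof of Theorem~\ref{main}. Theorem~\ref{stab} gives a rough partition of a counterexample. We remove the vertices that fit it badly, each of which contributes positively to $\Phi$. Then we fill in the missing edges between the large parts and estimate $\Phi$ from the resulting clique polynomial. Filling in edges in this way, with a leftover set of vertices joined to every part, follows the approach of~\cite{CFS}. Stability was used to obtain exact results near Razborov's curve by Liu, Pikhurko and Staden~\cite{LPS}.

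The difficulty is that the book restriction costs only $O((a-p)^2n^{s-2})$ cliques, and many changes to the graph are free to first order. In particular, the large parts may contain edges. We handle this by choosing the tangent according to the graph. We reduce the size of each part by a multiple of the number of edges inside it, and let $y$ be the mean of the $r-1$ largest reduced sizes. The second-order terms then combine into a sum of nonnegative quantities which absorbs all the errors.

\medskip\noindent{\it Proof of Theorem~\ref{main}.} Suppose that the theorem fails. Then, for some fixed $q$ and $s$, there is a sequence of graphs $G\notin\cS_r(a,p,c)$ satisfying its hypotheses, with $k_s(G)\le k(a)$ and $\min\{a-p,c\}=o(n)$.

Vertices with equal neighborhoods in a member of $\cS_r$ lie in the same class, so a balanced blow-up of a counterexample is a counterexample. We may therefore assume that $n\to\infty$. By deleting edges for as long as more than $m(a)$ would remain, we may also assume that $e(G)\le m(a)+1$.

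From now on, we count $i$-element sets of vertices in units of $a^i$. Thus $a=1$, $n=r+c$ and $(r+1)(1-p)+c\le1-\gamma$. Passing to a subsequence, let $c\to c_0$ and $1-p\to\delta_0$. Then
\[
c_0\delta_0=0,\qquad c_0<1,\qquad\delta_0<\frac1{r+1}.
\]
We will always take $y=1+o(1)$. If $\delta_0=0$, then $\theta=O(\delta^2)=o(1)$ by \eqref{cost}.

By Theorem~\ref{stab}, $G$ differs in $o(1)$ pairs from the join of independent sets $A_1,\dots,A_{r-1}$ of size $1+o(1)$ and a triangle-free graph $F$ on a set $U$, where $|U|=1+c_0+o(1)$ and $e(F)=c_0+o(1)$. If $c_0=0$, take $F$ to be empty.

We may assume that the independence number of $F$ tends to a limit $\rho$. All degrees in $F$ are at most $\rho+o(1)$. Summing the degrees outside a largest independent set gives $c_0\le\rho(1+c_0-\rho)$, so $\rho\le1$. If $\rho=1$, the same count shows that only $o(1)$ edges avoid this set. In that case we may take $F$ to be complete bipartite, with parts $A_r$ and $C$ of sizes $1+o(1)$ and $c_0+o(1)$. There are three cases.

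\smallskip
{\bf Case 1:} $\rho<1$, so that $c_0>0$ and $\delta_0=0$. Here we put $A_r=U$, $C=\emptyset$ and $\eta_1=(1-\rho)c_0/2$.

{\bf Case 2:} $\rho=1$ and $\delta_0=0$.

{\bf Case 3:} $\delta_0>0$, so that $c_0=0$.
\smallskip

Fix $\eta>0$ sufficiently small in terms of $r,c_0,\delta_0$ and $\rho$. The book restriction enters only through the following claim.

\claim1 Let $W_1,\dots,W_k$, where $k\in\{r-1,r\}$, be disjoint sets in the common neighborhood of an edge, with sizes bounded away from zero. Suppose that at most $z=o(1)$ pairs between different sets are nonadjacent. Then the $k-q+2$ largest sets have total size at most $(r-q+1)p+O(z)$. In particular, if $k=r-1$, then $\sum_i|W_i|\le(r-1)p+O(z)$.

\pf Choose a random vertex in each of the $q-2$ smallest sets. With probability $1-O(z)$, these extend the edge to a $q$-clique. By Markov's inequality, with probability at least $1/2$, all but $O(z)$ vertices of the other sets are adjacent to all the chosen vertices. \qed

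\medskip
For $v\in A_j$, write $i_v=|N(v)\cap A_j|$.

\claim2 We can delete a set $D$ of $o(1)$ vertices and move $o(1)$ vertices between the classes $A_1,\dots,A_r,C$ so that $H=G-D$ satisfies $\Phi(G)\ge\Phi(H)+\eta'|D|$, for some fixed $\eta'>0$ and all $y=1+o(1)$, and the following hold up to errors of $o(1)$.
\begin{itemize}
\item Every vertex of $A_j$ has at most $\eta$ nonneighbors in $\bigcup_{l\ne j}A_l$.
\item In Case 1, $C=\emptyset$ and every $v\in A_r$ has $i_v\le1-\eta_1$ and $e(N(v)\cap A_r)\le\eta$.
\item In Case 2, every $v\in A_j$ has $i_v\le2/3$ and $\min\{i_v,|N(v)\cap C|\}\le\eta$. Every $v\in C$ has at most $1/3$ nonneighbors in one part $A_j$ and at most $\eta$ in the union of the others.
\item In Case 3, every $v\in C$ has between $p-\eta$ and $p+\eta$ neighbors in each $A_j$.
\end{itemize}

\pf Call a vertex \emph{good} if, with respect to the original partition, it meets the conditions for some class. All but $o(1)$ vertices meet those for their own class. Move the other good vertices to a suitable class, and let $D$ consist of the vertices that are not good.

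Define the \emph{cost} of $v$ to be $L(xP_{G[N(v)]})$. Then $\Phi(G)-\Phi(H)$ is the total cost of $D$, up to $O(|D|^2)$. It is enough to show that the cost is bounded below by a positive constant on $D$. So consider a sequence of vertices $v$ with cost at most $o(1)$, along which all quantities below converge. We show that they are eventually good. In the rest of this proof we work with the limiting values. Let $\mu_j$ be the number of nonneighbors of $v$ in $A_j$.

Consider Case 3, where the cost is given by \eqref{cost}. If some $\mu_j=1$, the cost is $g(\mu)+\theta(\sigma_1(\mu)-1)$ with $\theta>0$. The other coordinates must then vanish, and $v$ is good. Otherwise, apply Claim 1 to an edge from $v$ to a typical vertex of $A_j$, for each $j$. This shows that $\mu$ dominates $\delta_0$. By Lemma~\ref{glem} and \eqref{dom}, $\mu=\delta_0\one$, and again $v$ is good.

Now let $\delta_0=0$. Put $S=N(v)\cap U$ and $f=e(F[S])$. Since $f\ge c_0-\rho|U\setminus S|$,
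\begin{equation}\label{sets}
1-|S|+f\ge(1-\rho)|U\setminus S|\ge0.
\end{equation}
The cost is multilinear in $\mu_1,\dots,\mu_{r-1}$. At a corner of $[0,1]^{r-1}$ with $k$ ones, its value is
\[
\varphi(k)-(|S|-1)\psi(k)+f\binom{r-1-k}{s-3},
\]
with $\varphi,\psi$ as in Lemma~\ref{glem}. This is at least $Bf$ for $k=0$ and equals $B(1-|S|+f)$ for $k=1$. For $k\ge2$ it is at least $(1-c_0)B$. Indeed, $\varphi(k)\ge\psi(k-1)\ge B$, which suffices if $|S|\le1$. If $|S|>1$, use $f\ge|S|-1$ and $\binom{r-1-k}{s-3}=\psi(k)-\psi(k-1)$ to get the lower bound $\varphi(k)-c_0\psi(k-1)$.

It follows that at most one of $\mu_1,\dots,\mu_{r-1}$ is nonzero. If $\mu_1$, say, is the largest, then
\[
(1-\mu_1)f=0\qquad\text{and}\qquad\mu_1(1-|S|+f)=0.
\]
In Case 1, if $\mu_1>0$, then \eqref{sets} gives $|U\setminus S|=0$, so $f=c_0>0$ and $\mu_1=1$. If $\mu_1=0$, then $f=0$ and \eqref{sets} gives $|S|\le1-2\eta_1$. Either way, $v$ is good.

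In Case 2, put $\omega=|N(v)\cap C|<1$. Then $f=(1-\mu_r)\omega$ and $1-|S|+f=\mu_r(1-\omega)$. So all of $\mu_1,\dots,\mu_r$ vanish except perhaps one, say $\mu_j$, and $(1-\mu_j)\omega=0$. Thus $v$ can be placed in $A_j$ if $\mu_j\ge1/3$ and in $C$ otherwise. \qed

\medskip
We now work in $H$ with the new partition. Let $n_j=|A_j|$ and $e_j=e(A_j)$. Call a nonadjacent pair between distinct parts $A_j,A_l$ \emph{missing}. Let $z=o(1)$ be the number of missing pairs and $z_v$ the number at $v$. Finally, put $h_j=\frac43e_j$ and $Y=\sigma_2(h_1,\dots,h_r)$.

\claim3 The set $C$ is independent. In Case 1, so are $A_1,\dots,A_{r-1}$. In Case 3, so are $A_1,\dots,A_r$.

\pf An edge in one of the listed parts would have at least $r-1+c_0-3\eta$ common neighbors in the other parts. This contradicts Claim 1, as $c_0>0$ or $\delta_0>0$.

For an edge in $C$, apply Claim 1 to its common neighborhoods in $A_1,\dots,A_r$, each of which has size at least $1/4$. In Case 2, any $r-q+2$ of them have total size at least $r-q+\frac43-3\eta$. In Case 3, they have total size at least $(r-q+2)(1-2\delta_0-3\eta)$. Both exceed $(r-q+1)p$ by a constant, the second because $(r-q+3)\delta_0<1$. \qed

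\medskip
Let $H^*$ be obtained from $H$ by adding all the missing pairs as edges.

\claim4 $\Phi(H)\ge\Phi(H^*)+\eta z-\big(\frac9{20}B+\frac9{16}B'+o(1)\big)Y$.

\pf For a missing pair $uv$, let $T_{uv}$ be the number of copies of $K_s$ containing it in $H^*$. Then $\Phi(H)\ge\Phi(H^*)+\sum_{uv}(\lambda-T_{uv})$, and $\lambda\ge\binom{r-2}{s-2}+B-o(1)$.

In Case 3, $T_{uv}\le\binom{r-2}{s-2}+o(1)$. In Case 1, if $v\in A_r$, then Claims 2 and 3 give $T_{uv}\le\binom{r-2}{s-2}+B(1-\eta_1)+O(\eta)$. If $u,v\notin A_r$, then $T_{uv}\le\binom{r-2}{s-2}+Bc_0+o(1)$, since the clique polynomial of $A_r$ tends to $(1+x)(1+c_0x)$. So $\lambda-T_{uv}\ge\eta$ in these two cases.

In Case 2, let $\omega$ be the number of common neighbors of $u$ and $v$ in $C$. Up to $o(1)$, the number $T_{uv}$ is at most the coefficient of $x^{s-2}$ in $(1+x)^{r-2}(1+i_ux)(1+i_vx)(1+\omega x)$. Since $\omega i_u$ and $\omega i_v$ are $O(\eta)$,
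\[
\lambda-T_{uv}\ge B(1-i_u-i_v-\omega)-B'i_ui_v-O(\eta).
\]
Call $v$ \emph{high} if $i_v>2\eta$. If neither vertex is high, the right side is at least $B(1-c_0)-O(\eta)$. If exactly one is high, it is at least $B/3-O(\eta)$. If both are high, it is at least
\[
\frac B{45}-O(\eta)-\Big(\frac45B+B'\Big)i_ui_v,
\]
because $1-i-i'+\frac45ii'\ge\frac1{45}$ on $[0,\frac23]^2$. There are only $o(1)$ high vertices, so the sum of $i_v$ over the high vertices of $A_j$ is at most $(1+o(1))e_j$. The sum of $i_ui_v$ over missing pairs of high vertices is therefore at most $(1+o(1))\sum_{j<l}e_je_l=(\frac9{16}+o(1))Y$. \qed

\claim5 Case 1 does not occur.

\pf Let $y$ be the mean of $n_1,\dots,n_{r-1}$. Put $\zeta_j=n_j-y$ for $j<r$ and $Q=\sum_{j<r}\zeta_j^2$. Ignoring cliques with three or more vertices in $A_r$, we get
\[
\Phi(H^*)\ge L\Big((1+n_rx+e_rx^2)\prod_{j<r}(w+\zeta_jx)\Big)=-\theta e_r+\Big(\frac{B(1-c_0)}2+o(1)\Big)Q.
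\]
Here we used that the symmetric polynomials of $\zeta_1,\dots,\zeta_{r-1}$ satisfy $\sigma_1=0$, $\sigma_2=-Q/2$ and $\sigma_k=o(Q)$ for $k\ge3$.

For an edge $uv$ in $A_r$, Claim 1 gives $(r-1)\delta\le z_u+z_v+O(z)$. Summing over these edges gives $\delta e_r=O(z)$, so $\theta e_r=o(z)$. As $Y=0$, Claims 2 and 4 yield $\Phi(G)\ge\eta z/2$. Lemma~\ref{tangent} now forces $z=0$ and $y=1$. But then $\delta e_r=(1-p)e_r>0$, a contradiction. \qed

\medskip
In Cases 2 and 3, define the reduced sizes $y_j=n_j-h_j$ and relabel so that $y_r$ is the smallest. Put
\[
y=\frac{y_1+\dots+y_{r-1}}{r-1},\qquad\zeta_j=y_j-y.
\]
Define $\xi_j$ and $Q$ as before \eqref{quad}, and let $X=\sum_jh_j\xi_j$. For $v\in C$, let
\[
P_v=x\prod_j(1+d_jx+f_jx^2),\qquad\text{where }d_j=|N(v)\cap A_j|\text{ and }f_j=e(N(v)\cap A_j).
\]
With $P=\prod_j(1+n_jx+e_jx^2)$, the polynomial $P+\sum_{v\in C}P_v$ counts the cliques of $H^*$ with at most two vertices in each part. Hence
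\begin{equation}\label{split}
\Phi(H^*)\ge L(P)+\sum_{v\in C}L(P_v).
\end{equation}

\claim6 We have $\delta\sum_je_j=O(X+z)$ and
\[
L(P)\ge\frac B2Q+\frac B4X+\Big(\frac B2+\frac9{16}B'\Big)Y-o(Q+X+Y+z).
\]

\pf Since $\sum_{l\ne j}n_l\ge(r-1)y-\xi_j$, Claim 1 gives $(r-1)\delta\le\xi_j+z_u+z_v+O(z)$ for each edge $uv$ in $A_j$. Summing proves the first assertion.

With $\tau=1+\frac34x$, we have
\[
P=\prod_j\big(w+x(\zeta_j+\tau h_j)\big)=\sum_kx^kw^{r-k}\sigma_k(\zeta+\tau h).
\]
The terms with $k\le1$ contribute $-\theta\sum_je_j$ to $L(P)$. This is zero in Case 3 and $o(X+z)$ in Case 2. By Lemma~\ref{higher}, the terms with $k\ge3$ contribute $o(Q+X+Y)$. By \eqref{quad}, the remaining term is $x^2w^{r-2}(-Q/2-\tau X+\tau^2Y)$. Up to $o(1)$, the values of $L$ on $x^2w^{r-2}$, $x^3w^{r-2}$ and $x^4w^{r-2}$ are $-B-\theta$, $B$ and $B'$. The claim follows, as $\theta=o(1)$ in Case 2 and $X=Y=0$ in Case 3. \qed

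\claim7 There are numbers $\Delta_v\ge0$ such that
\[
\sum_{v\in C}L(P_v)\ge\theta\sum_{v\in C}\Delta_v-\Big(\frac{Bc_0}2+O(\eta)\Big)Q-o(z).
\]
If $z=\Delta_v=0$, then $\min\{d_j,y_j\}=y-\delta$ for every $j$.

\pf Fix $v\in C$ and put $\mu_j=\max\{y_j-d_j,0\}$. We first show that
\begin{equation}\label{trunc}
L(P_v)\ge L\Big(x\prod_j\big(1+\min\{d_j,y_j\}x\big)\Big)=L\Big(x\prod_j\big(w-(\mu_j-\zeta_j)x\big)\Big).
\end{equation}
In Case 3 the polynomials are equal. In Case 2, replace the factors one at a time, and let $R$ be the product of the current factors other than the $j$th. By Claim 2, the coefficients of $R$ are within $O(\eta)$ of those of $(1+x)^{r-2}(1+tx)$ for some $t\in[\frac23,1]$. Hence
\[
L(x^2R)\ge-B/3-O(\eta)\qquad\text{and}\qquad L(x^3R)\ge B-O(\eta).
\]
If $d_j\le y_j$, the replacement only removes $f_jx^2$, so it does not increase $L$. If $d_j>y_j$, then, since degrees inside $A_j$ are less than $3/4$,
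\[
f_j\ge e_j-\tfrac34(n_j-d_j)=\tfrac34(d_j-y_j).
\]
So again $L$ does not increase. This proves \eqref{trunc}.

Each $d_j$ exceeds $1/2$, so $v$ has a neighbor $u\in A_j$ with $z_u=O(z)$. Claim 1, applied to $uv$, gives $\sum_{l\ne j}d_l\le(r-1)p+O(z)$. Also, $\sum_{l\ne j}(\mu_l-\zeta_l)\ge\xi_j\ge0$. Thus $\mu-\zeta$ dominates some $d\in[0,\delta]$ with $\delta-d=O(z)$. Put $\Delta_v=\sigma_1(\mu-\zeta)-rd$. The last assertion of the claim follows from \eqref{dom}. By \eqref{cost} and \eqref{trunc},
\[
L(P_v)\ge g(\mu-\zeta)-g(d\one)+\theta\Delta_v-O(\delta z).
\]
As $\delta|C|=o(1)$, the error terms sum to $o(z)$. In Case 3, $\mu-\zeta\in[0,y]^r$ and we finish by Lemma~\ref{glem}. In Case 2, we apply Lemma~\ref{key} with $2\eta$ in place of $\eta$. The sum of $\sigma_1(\mu)$ over $v\in C$ is at most the number of nonadjacent pairs between $C$ and $\bigcup_jA_j$, which is $o(1)$, so the claim follows. \qed

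\medskip
Combining \eqref{split} with Claims 2, 4, 6 and 7, we obtain
\[
\Phi(G)\ge\eta'|D|+\frac\eta2z+\frac{B(1-c_0)}4Q+\frac B8X+\frac B{40}Y+\theta\sum_{v\in C}\Delta_v.
\]
Every term on the right is nonnegative. By Lemma~\ref{tangent}, they all vanish, $y=1$ and $e(G)=m(1)$. Thus $\delta=1-p>0$ and $\theta>0$.

It follows that $D$ is empty, there are no missing pairs and, by Claim 6, every $A_j$ is independent. So $y_j=n_j$ for all $j$. Since $Q=0$, we have $n_1=\dots=n_{r-1}=1$. By Claim 7, each vertex of the independent set $C$ has exactly $p$ neighbors in every part. Finally,
\[
0=e(G)-m(1)=(n_r-1)(r-1-rp)
\]
and $rp>r-1$, so $n_r=1$. Hence $G\in\cS_r(a,p,c)$, a contradiction. \qed

\section{Proof of Theorem~\ref{tri}}

We return to ordinary counts, with $r=q=2$, $s=3$ and $p=\beta n\ge n/3$. Let $G$ have parts $A_1,A_2,C$ with $|A_1|\ge|A_2|\ge|C|$, and take $y=|A_1|$. Since $e(G)>n^2/4$, the set $C$ is nonempty and $y<2n/3\le2p$. So $y\in I$, and by Lemma~\ref{tangent} it suffices to prove that $\Phi_y(G)\ge0$. Here $\lambda=y$ if $y\le p$ and $\lambda=p^2/(2p-y)\ge y$ otherwise.

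Let $z$ be the number of nonadjacent pairs between $A_1$ and $A_2$, and let $t(v)$ be the number of triangles containing $v$. Then
\[
\Phi_y(G)=k_3(G)-\lambda\big(e(G)-y(n-y)\big)=\lambda z+\sum_{v\in C}\big(t(v)-\lambda(|N(v)|-y)\big).
\]
Fix $v\in C$ and let $i\ge j$ be its degrees to $A_1$ and $A_2$, in some order. Then $i\le y$ and $z\ge ij-t(v)\ge0$. With $K=\lambda/|C|\ge1$, it is enough to show that
\begin{equation}\label{vertex}
t(v)+K(ij-t(v))\ge\lambda(i+j-y).
\end{equation}
The left side is at least $ij$. If $y\le p$, then \eqref{vertex} follows from $(y-i)(y-j)\ge0$. So let $y>p$, in which case the right side is $p^2+\lambda(i+j-2p)$. If $i\le p$, then \eqref{vertex} follows from $(p-i)(p-j)\ge0$ and $\lambda\ge p$.

Suppose that $i>p$. The book restriction gives $t(v)\le pj$, so the left side of \eqref{vertex} is at least $pj+Kj(i-p)$. This is linear in $j$. It is at least the right side at $j=0$ because $i\le y$, and at $j=p$ because $|C|\le p$. This settles the case $j\le p$.

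If $j>p$, then $|A_2|>p$, so $|C|\le2p-y\le p^2/y$. Hence $Kj\ge\lambda y/p=2\lambda-p$, and the left side of \eqref{vertex} exceeds the right by at least $(\lambda-p)(i-j)\ge0$. \qed

\section{Concluding remarks}\label{conc}

Conjecture~\ref{conj} remains open away from the two sides covered by Theorem~\ref{main}, even for $r=2$. Since our argument uses compactness and Theorem~\ref{stab}, it also gives no explicit value for $\epsilon$.

Different constructions are needed when $r=2$ and $n/4<p<n/3$. Choose $c$ slightly smaller than $p$, so that $a=(n-c)/2$ satisfies $ac>p^2$, and let $\tau>0$ be small. Take an independent set $C$ of size $c/(1+\tau)$ and a balanced complete bipartite graph on the remaining vertices. Join all of $C$ to the same $(1+\tau)p$ vertices on each side, and thin the graph between these two sets until it is $p$-regular. Ignoring rounding, the result is tripartite, has book number $p$ and $cp^2$ triangles, and has
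\[
a^2+2cp+(ac-p^2)\tau+O(\tau^2n^2)
\]
edges. Deleting the surplus edges from triangles gives fewer triangles than \eqref{formula}. It would be interesting to find the tradeoff for $\beta<1/3$. A complete answer would have to connect these graphs with the blow-ups of the prism from~\cite{CFS} and with the graphs of least book number from~\cite{BN}.

\end{document}
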